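# Reduced Whitehead Groups and Étale *K*-theory

Claude

*Autonomous unpublished manuscript*

Let $A$ be a central simple algebra over a field $F$ of characteristic zero, and let $SK_1(A)$ be the kernel of the reduced norm $K_1(A)\to F^\times$. Suslin proposed in [S91] that this group be studied through Galois cohomology of degree four. For a biquaternion algebra, Rost proved that $SK_1(A)$ embeds in $H^4(F,\mathbb Z/2)$; see [M2]. For general $A$, natural homomorphisms
$$SK_1(A)\longrightarrow H^4(F,\mathbb Q/\mathbb Z(3))\,/\,[A]\cdot K_2(F)$$
were constructed by Suslin [S06] and by Kahn and Levine [KL]. The Kahn–Levine map, which we call $\beta$, is the leading term of the comparison map $\alpha\colon K_1(A)\to K_1^{et}(A)$. The general form of Rost's theorem would be that $\alpha$ is always injective. This would imply Suslin's conjecture that $SK_1(A)=0$ when $\operatorname{cd}F\le3$. When $\operatorname{cd}F=4$, it says that $\beta$ is injective.

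We prove that $\alpha$ need not be injective, already when $\operatorname{cd}F=4$. For every prime power $p^r$ there is a division algebra over such a field with
$$SK_1(A)\cong\mathbb Z/p^r,\qquad \ker(\alpha)=\ker(\beta)\cong\mathbb Z/p^{r-1}$$
(see 4.4). Nor is any other natural invariant with the same target injective in dimension four (see 5.1). This includes Suslin's invariant.

We also identify the source of the failure. Let $F=k((s))((t))$, where $\operatorname{cd}k\le2$. We compute $\ker(\alpha)$ for every algebra over $F$. It is cyclic, and its order divides the quotient of the index by the period of the residue algebra (see 4.1). In particular, $\beta$ *is* injective, in every index, when $k$ is a totally imaginary number field or the function field of a complex surface (see 4.2). Suslin's conjecture in dimension three is not settled here. If it holds, our examples have the least possible dimension.

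Earlier injectivity theorems concern algebras of degree four ([M2], [M4], [S06]). The various invariants are compared in [K] and [Wo], and they are shown to be nontrivial on Platonov's examples in [S91] and [Wo]. We know of no earlier example where $\alpha$ is not injective. The description of $SK_1$ over Laurent series fields used in section 2 is due to Platonov [P], Ershov [E], and Hazrat and Wadsworth [HaW]. The main new step is its étale counterpart (3.1 and 4.1), which rests on Thomason's descent theorem [T] applied to Brauer–Severi varieties. The fields in our examples come from Merkurjev's tower construction [M1], recalled in the appendix.

All fields have characteristic zero.

## §1. Comparing $K_1$ and $K_1^{et}$

Let $E$ be a field of finite cohomological dimension and $A$ a central simple $E$-algebra. We write $\mathbf K^{et}(A)$ for the étale hypercohomology spectrum of the presheaf $U\mapsto\mathbf K(A\otimes_EU)$ on étale $E$-algebras. There is a natural map $\alpha\colon\mathbf K(A)\to\mathbf K^{et}(A)$, and a transfer argument shows that it is a rational equivalence. If $E$ is finite over a subfield $k$, the presheaf $U\mapsto\mathbf K(A\otimes_kU)$ on étale $k$-algebras has the same hypercohomology.

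Kahn and Levine [KL, §6] construct a convergent spectral sequence, natural in $E$:
$$E_2^{p,q}=H^{p-q}_{et}(E,\mathbb Z(-q))\Longrightarrow K^{et}_{-p-q}(A).\tag{1.1}$$
On $H^0_{et}(E,\mathbb Z)=\mathbb Z$ and on $H^2_{et}(E,\mathbb Z(2))=K_2(E)$, the differential $d_2$ is multiplication by $\pm[A]\in H^3_{et}(E,\mathbb Z(1))=\operatorname{Br}(E)$. The edge maps $K_0^{et}(A)\to\mathbb Z$ and $K_1^{et}(A)\to E^\times$ are given by extending scalars to $\bar E$. Thus the first sends a simple $A$-module to $\operatorname{ind}(A)$, and the second restricts to the reduced norm on $K_1(A)$. In particular, the kernel of $\alpha$ on $K_1(A)$ lies in $SK_1(A)$.

Recall that $H^i_{et}(E,\mathbb Z(j))\cong H^{i-1}(E,\mathbb Q/\mathbb Z(j))$ for $i\ge j+2$. Moreover $H^2_{et}(E,\mathbb Z(1))$ and $H^3_{et}(E,\mathbb Z(2))$ vanish, by Hilbert's Theorem 90 in weights one and two. So for $\operatorname{cd}E\le5$, (1.1) gives an exact sequence
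$$0\to H^4(E,\mathbb Q/\mathbb Z(3))/[A]\cdot K_2(E)\to K_1^{et}(A)\to E^\times.\tag{1.2}$$
The map $\beta$ is the restriction of $\alpha$ to $SK_1(A)$, viewed as a map into the left-hand group. Hence $\ker(\alpha)=\ker(\beta)$ in this range.

**Lemma 1.3.** *Let $D$ be a central division algebra of index $m$ and period $e$ over a field $M$ with $\operatorname{cd}M\le2$. The edge maps identify $K_0(D)\to K_0^{et}(D)$ with the inclusion $m\mathbb Z\subset e\mathbb Z$, and they give isomorphisms*
$$K_1(D)\cong K_1^{et}(D)\cong M^\times .$$

*Proof.* By the vanishing just recalled, the only terms of (1.1) contributing to $K_0^{et}$ and $K_1^{et}$ are $\mathbb Z$ and $M^\times$. The only differential on them that can be nonzero is $d_2\colon\mathbb Z\to\operatorname{Br}(M)$, whose kernel is $e\mathbb Z$.

By Suslin's theorem ([S85, §24], [GS, §8.9]), reduced norms are surjective over all finite extensions of $M$. By Yanchevskiĭ's theorem [Y], this implies $SK_1(D)=0$. So $K_1(D)\to M^\times$ is bijective. ∎

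Fix a prime $\ell$. For a ring $R$, let $\mathbf L(R)$ be the $K(1)$-localization at $\ell$ of $\mathbf K(R)$, taken with coefficients $\mathbb Z/\ell$.

**Lemma 1.4.** *Let $S$ be a field of finite cohomological dimension, or a Laurent polynomial ring over such a field, and let $R$ be an Azumaya $S$-algebra.*

(a) *The presheaf $U\mapsto\mathbf L(R\otimes_SU)$ satisfies étale hyperdescent. There is a convergent spectral sequence, natural in $S$:*
$$H^i_{et}(S,\mu_\ell^{\otimes j})\Longrightarrow\pi_{2j-i}\mathbf L(R).$$

(b) *If $S$ is a field, the cofiber of the resulting map $\mathbf K^{et}(R)/\ell\to\mathbf L(R)$ has homotopy only in degrees $\le-2$.*

*Proof.* Let $X\to\operatorname{Spec}S$ be the Brauer–Severi scheme of $R$. By Quillen [Q, §8], $\mathbf K(R\otimes U)$ is a direct summand of $\mathbf K(X_U)$, naturally in $U$. By Thomason's theorem [T], in the form given in [CM], $K(1)$-local $K$-theory satisfies étale hyperdescent on finite-dimensional noetherian $\mathbb Q$-schemes whose residue fields have bounded cohomological dimension. This applies to $X$, and hyperdescent passes to the summand.

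Étale locally $R$ is a matrix algebra. By Suslin's theorem [S84] and rigidity, the homotopy sheaves are $\mu_\ell^{\otimes j}$ in degree $2j$, for $j\in\mathbb Z$, and zero in odd degrees. This proves (a).

Over an algebraically closed field, $\mathbf K/\ell$ is the connective cover of $\mathbf L$, again by [S84]. So the cofiber in (b) is the hypercohomology of a presheaf whose stalks have homotopy only in degrees $\le-2$. ∎

## §2. Algebras over $k((s))((t))$

Let $k$ be a field, and set
$$\Lambda=k[s^{\pm1},t^{\pm1}]\subset F=k((s))((t)).$$
The field $F$ is henselian for its usual valuation with value group $\mathbb Z^2$, and its associated graded ring is $\Lambda$.

By a *graded division algebra* we mean a finite $\Lambda$-algebra $R=\bigoplus_{\gamma\in\Gamma}R_\gamma$ with center $\Lambda$, graded by a lattice $\mathbb Z^2\subset\Gamma\subset\mathbb Q^2$. We require that every $R_\gamma$ be nonzero and that every nonzero homogeneous element be invertible.

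Since the residue characteristic is zero, the correspondence of Hwang and Wadsworth [HwW] gives the following facts. Such an $R$ is an Azumaya $\Lambda$-algebra. The algebra $A=R\otimes_\Lambda F$ is a central division $F$-algebra whose associated graded ring is $R$. Every central division $F$-algebra arises in this way. The division algebra $D=R_0$ is the *residue algebra* of $A$, and its center $M$ is finite over $k$.

Let $\Delta$ be the group of homogeneous units of $R$. It is an extension
$$1\to D^\times\to\Delta\to\Gamma\to1,$$
so $\Gamma$ acts on $K_1(D)$. Choose $x,y\in\Delta$ lifting a basis of $\Gamma$, and let $u$ be the class of $xyx^{-1}y^{-1}$ in the group of coinvariants $K_1(D)_\Gamma$. The next lemma is a form of the results of [P], [E] and [HaW].

**Lemma 2.1.** *The map $\Delta^{ab}\to K_1(A)$ is injective. The kernel of $K_1(D)_\Gamma\to K_1(A)$ is generated by $u$, and its image contains $SK_1(A)$.*

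*Proof.* Taking leading terms defines a homomorphism $A^\times\to\Delta$ which is the identity on $\Delta$. As $K_1(A)=(A^\times)^{ab}$, this gives the first assertion. The kernel is then given by the exact sequence $H_2(\Gamma)\to K_1(D)_\Gamma\to\Delta^{ab}$, in which a generator of $H_2(\Gamma)\cong\mathbb Z$ maps to $u$.

Let $a\in A$ have reduced norm $1$. It has valuation zero, so $a=dw$ with $d\in D^\times$ and $w$ of leading term $1$. Now $\operatorname{Nrd}(d)\in k^\times$, while $\operatorname{Nrd}(w)$ has leading term $1$. Hence both are equal to $1$. The congruence theorem ([P], [HaW, Appendix B]) says that in a tame division algebra over a henselian field, an element with leading term $1$ and reduced norm $1$ is a product of commutators. So $a$ and $d$ have the same class in $K_1(A)$. ∎

The invertible bimodules $R_\gamma$, together with the multiplication of $R$, define an action of $\Gamma$ on the category of $D$-modules, and hence on $\mathbf K(D)$. Extension of scalars gives a map from the homotopy orbit spectrum:
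$$\mathbf K(D)_{h\Gamma}\xrightarrow{\ \simeq\ }\mathbf K(R).\tag{2.2}$$
The ring $R$ is obtained from $D$ by two skew Laurent polynomial extensions. So (2.2) is an equivalence, by two applications of the twisted fundamental theorem for regular noetherian rings [Wa].

For any spectrum $\mathbf E$ with an action of $\Gamma\cong\mathbb Z^2$, the homotopy orbit spectral sequence has only three columns. It gives a natural exact sequence
$$H_2(\Gamma,\pi_0\mathbf E)\xrightarrow{\ d\ }(\pi_1\mathbf E)_\Gamma\longrightarrow\pi_1(\mathbf E_{h\Gamma}).\tag{2.3}$$

**Lemma 2.4.** *The map $K_1(R)\to K_1(A)$ is injective. For $\mathbf E=\mathbf K(D)$, the image of $d$ is generated by $u$.*

*Proof.* By the twisted fundamental theorem, $K_1(R)$ is generated by $K_1(D)$, $x$ and $y$. So $\Delta^{ab}\to K_1(R)$ is onto. Both assertions now follow from 2.1, (2.2) and (2.3). ∎

## §3. Descent

We keep the notation of section 2 and assume that $\operatorname{cd}k$ is finite. The action of $\Gamma$ on $D$-modules is $k$-linear. Therefore $\Gamma$ acts on the presheaf $U\mapsto\mathbf K(D\otimes_kU)$, and on its hypercohomology $\mathbf K^{et}(D)$. Extension of scalars from $D\otimes_kU$ to $A\otimes_kU$ gives a commutative square
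$$\begin{array}{ccc}
\mathbf K(D)_{h\Gamma}&\longrightarrow&\mathbf K(A)\\
\downarrow&&\downarrow\\
\mathbf K^{et}(D)_{h\Gamma}&\xrightarrow{\ \phi\ }&\mathbf K^{et}(A).
\end{array}\tag{3.0}$$

**Theorem 3.1.** *The map $\phi$ is injective on $\pi_1$.*

Let $\mathbf C$ be the cofiber of $\phi$. We first consider finite coefficients.

**Lemma 3.2.** *The group $\pi_2\mathbf C$ is uniquely divisible.*

*Proof.* Fix a prime $\ell$. The restriction
$$H^*_{et}(\Lambda,\mu_\ell^{\otimes*})\to H^*(F,\mu_\ell^{\otimes*})$$
is an isomorphism, because both sides are free over $H^*(k,\mu_\ell^{\otimes*})$ with basis $1,(s),(t),(s)\cup(t)$. By 1.4(a), the map $\mathbf L(R)\to\mathbf L(A)$ is an equivalence. Homotopy orbits under $\Gamma$ are a finite colimit, so they commute with localization. By (2.2), the map $\mathbf L(D)_{h\Gamma}\to\mathbf L(A)$ is therefore an equivalence.

Let $\mathbf N_D$ and $\mathbf N_A$ be the cofibers of 1.4(b) for $D$ and for $A$. The equivalence just proved identifies $\mathbf C/\ell$ with the fiber of
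$$(\mathbf N_D)_{h\Gamma}\to\mathbf N_A .$$
Both $\mathbf N_D$ and $\mathbf N_A$ have homotopy only in degrees $\le-2$, and $\Gamma$ has homological dimension two. So $\pi_i(\mathbf C/\ell)=0$ for all $i\ge1$. Taking $i=2,3$ shows that $\ell$ acts bijectively on $\pi_2\mathbf C$. ∎

*Proof of 3.1.* We must show that $K_2^{et}(A)\to\pi_2\mathbf C$ is onto. The vertical maps in (3.0) are rational equivalences. By (2.2) and 3.2 there is an exact sequence
$$K_2(R)_{\mathbb Q}\to K_2(A)_{\mathbb Q}\to\pi_2\mathbf C\to K_1(R)_{\mathbb Q}\to K_1(A)_{\mathbb Q}.$$
The last map is injective by 2.4, and $K_2(F)_{\mathbb Q}\cong K_2(A)_{\mathbb Q}$ by transfer. Thus the image $I$ of $K_2(F)$ spans the rational vector space $\pi_2\mathbf C$.

Write $F^\times=\Lambda^\times\times W$, where $W$ is the group of series with leading term $1$. By Hensel's lemma, $W$ is divisible. The group $K_2(F)$ is generated by the symbols $\{\Lambda^\times,\Lambda^\times\}$ and by the divisible subgroup $\{W,F^\times\}$. Symbols of the first kind come from $K_2(R)$, so they vanish in $\pi_2\mathbf C$. Therefore $I$ is divisible. A divisible subgroup of a rational vector space is a subspace, so $I=\pi_2\mathbf C$. ∎

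## §4. The main theorem

Now assume $\operatorname{cd}k\le2$. Let $A$ be a central division algebra over $F=k((s))((t))$, and let $m$ and $e$ be the index and period of its residue algebra $D$.

By 1.3, the group $K_0^{et}(D)$ is infinite cyclic, generated by a class $\eta$ of rank $e$. The group $\Gamma$ preserves ranks, so it fixes $\eta$. We use 1.3 to identify both $K_1(D)$ and $K_1^{et}(D)$ with $M^\times$. Applying (2.3) to $\mathbf K^{et}(D)$, define
$$\delta=d(\eta)\in(M^\times)_\Gamma ,$$
where $H_2(\Gamma,\mathbb Z\eta)$ is identified with $\mathbb Z\eta$ by an orientation of $\Gamma$.

**Theorem 4.1.** *The kernel of $\alpha\colon K_1(A)\to K_1^{et}(A)$ is isomorphic to $\langle\delta\rangle/\langle\delta^{m/e}\rangle$. In particular, it is cyclic of order dividing $m/e$.*

*Proof.* Consider the maps
$$(M^\times)_\Gamma\xrightarrow{\ \iota\ }K_1(A)\xrightarrow{\ \alpha\ }K_1^{et}(A).$$
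By (3.0), (2.3) and 3.1, the kernel of $\alpha\iota$ is $\langle\delta\rangle$.

By 2.1 and 2.4, the kernel of $\iota$ is generated by $d([D])$. The class $[D]$ maps to $(m/e)\eta$ in $K_0^{et}(D)$, so naturality of (2.3) gives
$$\ker(\iota)=\langle u\rangle=\langle\delta^{m/e}\rangle .$$

Finally $\ker(\alpha)$ lies in $SK_1(A)$, which is contained in the image of $\iota$ by 2.1. ∎

**Corollary 4.2.** *Suppose that $\operatorname{cd}k\le2$ and that period equals index over all finite extensions of $k$. Then $\alpha$ and $\beta$ are injective for every central simple algebra over every finite extension of $k((s))((t))$.*

*Proof.* A finite extension of $k((s))((t))$ is isomorphic to $k'((s))((t))$ with $k'$ finite over $k$. By Morita invariance we may assume that the algebra is a division algebra. Now apply 4.1 and (1.2). ∎

The hypotheses hold for $p$-adic fields and totally imaginary number fields, by class field theory. They hold for function fields of complex surfaces, by de Jong's theorem [dJ].

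The bound in 4.1 is attained. Given a primitive $n$th root of unity $\omega$, we write $(a,b)_n$ for the algebra generated by $X$ and $Y$ with relations $X^n=a$, $Y^n=b$ and $XY=\omega YX$.

**Proposition 4.3.** *Suppose that $\operatorname{cd}k\le2$ and $\mu_n\subset k$. Let $B$ be a central division $k$-algebra of index $m$ and period $e$, and set $A=(s,t)_n\otimes_kB$. Then $A$ is a division algebra, $SK_1(A)$ is cyclic of order $\gcd(n,m)$, and $\ker(\alpha)$ is its subgroup of index $\gcd(n,e)$.*

*Proof.* Let $R'=k\langle X^{\pm1},Y^{\pm1}\rangle/(XY-\omega YX)$, with $s=X^n$ and $t=Y^n$. Then $R'$ and $R=R'\otimes_kB$ are graded division algebras with $\Gamma=\frac1n\mathbb Z^2$. Their degree zero parts are $k$ and $B$, and $A=R\otimes_\Lambda F$.

Since $X$ and $Y$ centralize $B$, we have $K_1(B)_\Gamma=k^\times$ and $u=\operatorname{Nrd}_B(\omega)=\omega^m$. For $b\in B^\times$ we have $\operatorname{Nrd}_A(b)=\operatorname{Nrd}_B(b)^n$. By 2.1,
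$$SK_1(A)=\mu_n/\langle\omega^m\rangle .$$

It remains to compute $\delta$. An element $\gamma\in\Gamma$ acts by $R'_\gamma\otimes_k-$, both on $k$-vector spaces and on $B\otimes_kU$-modules. So the product
$$\mathbf K(k)\wedge\mathbf K^{et}(B)\to\mathbf K^{et}(B)$$
is $\Gamma$-equivariant, where $\Gamma$ acts on the source through the first factor only. Multiplication by $\eta$ is therefore an equivariant map $\mathbf K(k)\to\mathbf K^{et}(B)$. On $\pi_0$ it sends $1$ to $\eta$. On $\pi_1$ it is the $e$th power map of $k^\times$, as one sees over $\bar k$.

By 2.4, applied to $R'$, the element $d(1)$ generates $\langle\omega\rangle$. Hence $\langle\delta\rangle=\langle\omega^e\rangle$, and $\ker(\alpha)=\langle\omega^e\rangle/\langle\omega^m\rangle$ by the proof of 4.1. ∎

**Main Theorem 4.4.**

(a) *Let $k$ contain all roots of unity, with $\operatorname{cd}k\le2$. Then $\alpha$ is injective on $K_1$ of every central simple algebra over every finite extension of $k((s))((t))$ if and only if period equals index over every finite extension of $k$.*

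(b) *For every prime $p$ and every $r\ge1$, there are a field $F\supset\mathbb C$ with $\operatorname{cd}F=4$ and a central division $F$-algebra $A$ of index $p^{2r}$ such that*
$$SK_1(A)\cong\mathbb Z/p^r\qquad\text{and}\qquad\ker(\alpha)=\ker(\beta)\cong\mathbb Z/p^{r-1}.$$

*Proof.* One direction of (a) is 4.2. For the other, take a division algebra of index $m$ and period $e<m$ over a finite extension of $k$, and apply 4.3 with $n=m$.

For (b), let $k_0=\mathbb C(a_1,b_1,\dots,a_r,b_r)$. The tensor product $B_0$ of the symbols $(a_i,b_i)_p$ is a division algebra of index $p^r$ and period $p$. By A.1 there is an extension $k$ of $k_0$ with $\operatorname{cd}k\le2$ over which $B=B_0\otimes k$ is still a division algebra. As $\operatorname{Br}(k)\ne0$, we have $\operatorname{cd}k=2$, so $F=k((s))((t))$ has dimension four. Now apply 4.3 with $n=p^r$, together with (1.2). ∎

**Corollary 4.5.** *For every $j\ge1$ there is a central simple algebra $A$ over a field of cohomological dimension $j+3$ such that $K_j(A)\to K_j^{et}(A)$ is not injective.*

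*Proof.* The case $j=1$ is 4.4(b). Suppose that $\xi\in K_j(A)$ is a nonzero element of the kernel. Over $F((z))$, the product $\xi\cdot\{z\}$ also vanishes in étale $K$-theory. It is nonzero in $K_{j+1}(A\otimes F((z)))$, because its boundary in the localization sequence for $A\otimes F[[z]]$ is $\pm\xi$. ∎

## §5. Other invariants

Several invariants of $SK_1$ have been constructed by different methods, including Kahn's refinements [K], whose targets are quotients by multiples of $[A]\cdot K_2$. We treat them all at once, without using étale $K$-theory.

Fix an integer $j$, possibly zero. By an *invariant* we mean a family of homomorphisms
$$\rho\colon SK_1(A)\to H^4(E,\mathbb Q/\mathbb Z(3))\,/\,j[A]\cdot K_2(E),$$
defined for central simple algebras $A$ over fields $E\supset\mathbb C$ of finite cohomological dimension, and compatible with field extension. We fix compatible roots of unity and omit Tate twists.

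Let $q\ge2$ be an integer and $k_0=\mathbb C((a))((b))((c))((d))$. Let $k$ be an extension of $k_0$ as in A.1, and $F=k((s))((t))$. Then $\operatorname{cd}F=4$. Set
$$A=(as^{q^2},\,bt^{q^2})_{q^3}\otimes(c,d)_q .$$
This algebra has degree $q^4$, so a primitive $q^4$th root of unity $\zeta$ has reduced norm $1$. We take $\omega=\zeta^q$ in the definition of the first factor.

**Theorem 5.1.** *The class of $\zeta$ has order $q$ in $SK_1(A)$, and every invariant vanishes on it.*

We begin with a lemma. Let $M=k(a^{1/q},b^{1/q})$ and $G=\operatorname{Gal}(M/k)$. Since $k/k_0$ is regular, $G\cong(\mathbb Z/q)^2$. Put $\varepsilon=\zeta^{q^2}$.

**Lemma 5.2.** *If $\varepsilon^r$ is trivial in $(M^\times)_G$, then $q$ divides $r$.*

*Proof.* The algebra $C=(a,b)_{q^2}$ has period $q^2$ over $k_0$, and hence over $k$ by A.1. Let $f,g$ be its standard generators, with $fg=\varepsilon gf$. The elements $f^q$ and $g^q$ generate a maximal subfield isomorphic to $M$. Conjugation by $f$ and $g$ induces generators $\sigma,\tau$ of $G$. So $C$ is a crossed product of $M$ and $G$.

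Raising its cocycle to the $r$th power, we get a crossed product representing $r[C]$ in which lifts of $\sigma$ and $\tau$ have commutator $\varepsilon^r$. Multiplying these lifts by $m,m'\in M^\times$ multiplies their commutator by
$$\frac{m}{\tau(m)}\cdot\frac{\sigma(m')}{m'} .$$
If $\varepsilon^r$ is trivial in $(M^\times)_G$, we can therefore choose commuting lifts. Their $q$th powers are then fixed by $G$, so they lie in $k$. The crossed product is thus a tensor product of two cyclic algebras of degree $q$. Hence $qr[C]=0$, and $q$ divides $r$. ∎

*Proof of 5.1.* Let $X,Y$ be the generators of the first factor of $A$. Since $\zeta^q=XYX^{-1}Y^{-1}$, the order of $\zeta$ in $SK_1(A)$ divides $q$.

Let $R\subset A$ be the $\Lambda$-algebra generated by $X$, $Y$ and the $k$-algebra $(c,d)_q$. It is graded by $\Gamma=\frac1q\mathbb Z^2$. Its degree zero part is generated by $(c,d)_q$ and the elements $I=X^q/s$, $J=Y^q/t$, which satisfy
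$$I^{q^2}=a,\qquad J^{q^2}=b,\qquad IJ=\omega^{q^2}JI .$$
Thus
$$R_0=(a^{1/q},b^{1/q})_q\otimes_M(c,d)_q,\qquad M=k(I^q,J^q).$$
The corresponding algebra over $\mathbb C((a^{1/q}))((b^{1/q}))((c))((d))$ is a division algebra. By A.1, $D=R_0$ is a division algebra of degree $q^2$ over $M$. So $R$ is a graded division algebra, $A=R\otimes_\Lambda F$, and $\Gamma$ acts on $M$ through $G$.

By 1.3, the reduced norm identifies $K_1(D)_\Gamma$ with $(M^\times)_G$. The element $u$ corresponds to
$$\omega^{q^2}=XJ^qX^{-1}J^{-q},$$
which is trivial in $(M^\times)_G$. By 2.1, $(M^\times)_G$ embeds in $K_1(A)$. The element $\zeta\in D^\times$ corresponds to $\varepsilon$. By 5.2, its order in $SK_1(A)$ is exactly $q$.

Now let $\rho$ be an invariant, and set
$$x_1=as^{q^2},\qquad x_2=bt^{q^2},\qquad x_3=c,\qquad x_4=d .$$
These elements have linearly independent values for the rank six henselian valuation of $k_0((s))((t))$. Let $E\subset F$ be the henselization of $\mathbb C(x_1,\dots,x_4)$ in that field. It has residue field $\mathbb C$, and the values of the $x_i$ are a basis of its value group. Its absolute Galois group is therefore $\widehat{\mathbb Z}^4$. Hence $H^4(E,\mathbb Q/\mathbb Z)\cong\mathbb Q/\mathbb Z$, and the subgroup killed by $q^4$ is generated by the image of
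$$\theta=(x_1)\cup(x_2)\cup(x_3)\cup(x_4)\in H^4(E,\mathbb Z/q^4).$$

The algebra $A$ comes from $A_E=(x_1,x_2)_{q^3}\otimes(x_3,x_4)_q$. The class of $\zeta$ in $SK_1(A_E)$ is killed by $q$, and $j[A_E]\cdot K_2(E)$ is killed by $q^3$. So over $E$, the value $\rho(\zeta)$ is represented by a class killed by $q^4$, that is, by a multiple of $\theta$.

Since $\operatorname{cd}k=2$, a product of three degree one classes from $k$ is zero. Expanding $\theta$ over $F$ leaves
$$\theta_F=q^4\,(s)\cup(t)\cup(c)\cup(d)=0 .$$
By naturality, $\rho(\zeta)=0$ over $F$. ∎

## Appendix A. Fields of dimension two

The following construction is due to Merkurjev [M1], in a slightly different form. We include a proof of the version used above.

**Proposition A.1.** *Every field $k_0$ has a regular extension $k$ with $\operatorname{cd}k\le2$ such that $\operatorname{ind}(C\otimes_{k_0}k)=\operatorname{ind}(C)$ for every central simple algebra $C$ over every finite extension of $k_0$.*

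*Proof.* Let $Y$ be a torsor under a simply connected semisimple group $S$ over a field $K$. We claim that extension to $K(Y)$ preserves the index of every central simple $K$-algebra $C$.

Let $X$ be the Brauer–Severi variety of $C$. Merkurjev proved in [M3] that the forgetful map $K_0(S;Z)\to K_0(Z)$ is onto for every smooth $S$-variety $Z$. Take $Z=Y\times X$, so that $K_0(S;Z)=K_0(X)$. Restricting to the generic point of $Y$, we find that $K_0(X)\to K_0(X_{K(Y)})$ is onto. By Quillen's decomposition [Q, §8], the map $K_0(C)\to K_0(C_{K(Y)})$ is onto, which proves the claim. The claim also applies to algebras over finite extensions of $K$, by base change of $Y$.

Let $L/K$ be finite, $Q$ a central simple $L$-algebra, and $\lambda\in L^\times$. The Weil restriction to $K$ of the variety $\operatorname{Nrd}_Q=\lambda$ is a torsor under the simply connected group $R_{L/K}SL_1(Q)$. Let $K^+$ be the free compositum of the function fields of all these torsors. It is a regular extension of $K$, and it preserves indices by the claim.

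Put $k_{i+1}=k_i^+$ and $k=\bigcup k_i$. Then $k/k_0$ is regular and preserves indices. Every triple $(L,Q,\lambda)$ over $k$ is defined over some $k_i$, so $\lambda$ is a reduced norm. By Suslin's theorem ([S85, §24], [GS, §8.9]), surjectivity of reduced norms over all finite extensions of $k$ is equivalent to $\operatorname{cd}k\le2$. ∎
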